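\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\C}{{\cal C}}
\newcommand{\X}{{\cal X}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\pf}{{\it Proof}: }
\newcommand{\eop}{\ \rule{1ex}{1ex}\par\medskip}

\begin{document}
\title{Sharp bounds for vertex singularities of the Lam\'e and Stokes systems
in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Key words}: Lam\'e system, Stokes system, nonsmooth domains, operator pencils}

\begin{abstract}
The Neumann problem and mixed problems for the Lam\'e and Stokes systems are considered in
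polyhedra which need not be Lipschitz graph domains. For the Neumann problem, the best
bound for the singularity at a vertex is found as an explicit function of the Poisson ratio.
It follows that weak solutions are bounded in all polyhedra if and only if the medium is
incompressible. For the general mixed problem of elasticity, the best bound is found for
Poisson ratios up to $0.43$. For the Stokes system with slip and free faces, the singularities
come arbitrarily close to those of infinite energy.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The equilibrium of a homogeneous isotropic elastic body and the slow steady flow of a viscous
fluid are both described by the equations
\begin{equation}\label{sys}
-\nabla\cdot\sigma=f,\qquad \varepsilon(u)=\C\sigma,\qquad\mbox{where }\
\C\sigma=(1+\nu)\,\sigma-\nu\,(\tr\sigma)\,I .
\end{equation}
Here $\sigma$ is the stress tensor and $\varepsilon(u)$ is the symmetric part of $\nabla u$.
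For $-1<\nu<1/2$ this is the Lam\'e system with Poisson ratio $\nu$. For $\nu=1/2$ the second
equation means that $\nabla\cdot u=0$ and $3\sigma=2\varepsilon(u)-pI$ with a scalar function
$p$, so that (\ref{sys}) is the Stokes system. We study (\ref{sys}) in a polyhedron
$\G\subset{\mathbb R}^3$, each face of which carries one of the conditions
\begin{itemize}
\item[(i)] $u=0$ (Dirichlet condition),
\item[(ii)] $u_\tau=0,\quad (\sigma n)\cdot n=0$,
\item[(iii)] $u\cdot n=0,\quad (\sigma n)_\tau=0$ (slip condition),
\item[(iv)] $\sigma n=0$ (Neumann condition, free face).
\end{itemize}
By $n$ we denote the exterior normal, and the index $\tau$ marks the tangential part of a vector.

Near a vertex, a weak solution is asymptotically a sum of terms $\rho^\lambda U(\omega)$,
possibly with logarithmic factors, where $\rho=|x|$ and $\omega=x/|x|$. The exponents $\lambda$
are eigenvalues of an operator pencil $\A(\lambda)$. Finiteness of the energy gives only
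$\re\lambda>-1/2$. The regularity theorems of Dauge \cite{Dauge} and of Maz'ya and Rossmann
\cite{mr03,mr07,mr09,book} assume that a certain strip to the right of this line is free of
eigenvalues. Their strength therefore depends on the answer to one question: how wide a strip
can be guaranteed?

For the Dirichlet problem, Maz'ya and Plamenevski\u{\i} \cite{mp} proved that the strip
$-1\le\re\lambda\le0$ is free of eigenvalues in every cone; see also Kozlov, Maz'ya and Schwab
\cite{kms}. Kozlov, Maz'ya and Rossmann \cite{kmr98,kmr} treated combinations of (i)--(iii).
For the Neumann problem, it is known that $0$ and $-1$ are the only eigenvalues in this strip
{\em if the cone lies above the graph of a Lipschitz function} (Kozlov and Maz'ya
\cite{km88,km91}; for the Stokes system see \cite[Th.6.3.2]{kmr}). This hypothesis fails even for
two bricks laid crosswise on each other, and it is carried over into the regularity results in
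\cite[Sect.5.5]{mr07} and \cite{mr09}. To our knowledge, it was not known whether it can be
dropped, and no strip valid for all cones was known in the presence of free faces.

We show that the answer depends on the Poisson ratio. Let
\begin{equation}\label{sN}
s_N=\frac{\sqrt{5-4\nu}-\sqrt{2-4\nu+3\nu^2}}{2\sqrt{1-\nu^2}}\,,\qquad
s_M=\frac{\sqrt6-\sqrt{3-3\nu}}{2\sqrt{1+\nu}}\,.
\end{equation}
Then $s_N<1/2$ for $\nu<1/2$ and $s_N=1/2$ for $\nu=1/2$. The main result
(Theorems \ref{tN} and \ref{tring}) is the following. {\em For the Neumann problem in an
arbitrary polyhedral cone, the strip
\[
|\re\lambda+1/2|\le s_N
\]
contains no eigenvalues, except $0$ and $-1$ in the case $\nu=1/2$. For no $\nu\in(-1,1/2]$ can
$s_N$ be replaced by a larger number.} Thus the graph hypothesis is superfluous for the Stokes
system, but it cannot be omitted for any compressible material.

For the Lam\'e system with an arbitrary distribution of the conditions (i)--(iv), we also obtain
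a strip independent of the cone. If $\nu\le\nu_0=(\sqrt{13}-1)/6=0.434\ldots$, this is the strip
$|\re\lambda+1/2|<s_M$, and $s_M$ is best possible. For the Stokes system, the mixed problem
studied in \cite{mr07} admits no such strip. In cones with slip and free faces, the eigenvalues
approach every point of the line $\re\lambda=-1/2$.

Sections 1 and 2 contain the positive results. They rest on an integral identity for the stress
of an eigenvector. The idea of rescaling radial and tangential components by different factors
is taken from the treatment of the Dirichlet problem in \cite{kms,kmr}. Here it is applied to
the stress. In the Neumann problem, the stress can be extended by zero and expanded in spherical
harmonics, as is done with the solution itself in proofs of weighted inequalities for Dirichlet
problems (cf. \cite{MM}). In Section 3 we prove that the eigenvalues of a system of ordinary
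differential equations on a graph are limits of eigenvalues for thin-walled cones. The scaling
used there is that of the theory of plates and their junctions \cite{Ciarlet,LeDret}.
The extremal cones are constructed in Section 4.

Section 5 deals with a bounded polyhedron. If $f\in L_2(\G)^3$, then every weak solution of the
Neumann problem satisfies
\[
u\in W^{1,q_N}(\G)^3,\qquad q_N=6/(3-2s_N).
\]
For $\nu=1/2$ it is also H\"older continuous. For every $\nu<1/2$ the exponent $q_N$ is best
possible, and $u$ may be unbounded for $f\in C_0^\infty(\G)^3$. For the Stokes system with slip
and free faces, the inclusion $u\in L_6(\G)^3$ given by Sobolev's theorem cannot be improved in
the scale $L_q$.

We do not find the best strip for the mixed problem if $\nu_0<\nu<1/2$, or if only the conditions
(i) and (iv) are admitted. The extremal cones have doubly connected cross-sections. Unbounded
solutions occur also for simply connected cross-sections (Theorem \ref{tsimply}), but we do not
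know whether $s_N$ is optimal in that smaller class.

\section{The operator pencil in a cone}

\subsection{Definition of the eigenvalues}

Let $\K=\{x:\,x/|x|\in\Omega\}$ be a polyhedral cone. This means that $\Omega$ is a connected
Lipschitz domain on the unit sphere $S^2$ bounded by finitely many arcs of great circles.
Adjacent faces are allowed to form the angle $\pi$. We denote by $\HH$ the space of all complex
$U\in W^{1,2}(\Omega)^3$ such that $U=0$, $U_\tau=0$ and $U\cdot n=0$ on the sides with the
conditions (i), (ii) and (iii), respectively. The norm in $L_2(\Omega)$ is denoted by
$\|\cdot\|$. The products $\cdot$ and $:$ are bilinear. Throughout the paper,
\[
\mu=-\lambda(\lambda+1),\qquad m=\mu+2=(1-\lambda)(\lambda+2).
\]

Let $E_\lambda U$ be the restriction of $\varepsilon(\rho^\lambda U)$ to $\Omega$. The number
$\lambda$ is an {\em eigenvalue} of the pencil $\A$ if there is a nonzero pair consisting of
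$U\in\HH$ and a symmetric tensor $\sigma\in L_2(\Omega)^{3\times3}$ such that
\begin{equation}\label{eig}
E_\lambda U=\C\sigma,\qquad \int_\Omega\sigma:E_{-1-\lambda}\Phi\,d\omega=0\quad
\mbox{for all }\Phi\in\HH .
\end{equation}
Elimination of $\sigma$ leads to the usual pencils, see \cite{kmr} and \cite[Sect.3.2]{mr07}.
The spectrum is symmetric with respect to the line $\re\lambda=-1/2$, and each vertical strip
contains only finitely many eigenvalues.

If $\lambda\ne0,1$, then no nonzero rigid motion is homogeneous of degree $\lambda$. Hence Korn's
inequality takes the form
\begin{equation}\label{korn}
\|U\|_{W^{1,2}(\Omega)^3}\le c(\Omega,\lambda)\,\|E_\lambda U\| .
\end{equation}
For these $\lambda$, both components of an eigenvector are nonzero. Indeed, $\sigma=0$ implies
$U=0$ by (\ref{korn}). If $U=0$, then $\sigma=aI$ and $\nabla(\rho^{\lambda-1}a)=0$, so that $a=0$.

We write $U=v+w\omega$, where $v$ is tangent to the sphere. Since $n\perp\omega$, the fields $v$
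and $w\omega$ belong to $\HH$ together with $U$. A symmetric tensor is written as a triple
$(S,t,a)$ which stands for $S+t\otimes\omega+\omega\otimes t+a\,\omega\otimes\omega$, where the
tensor $S$ and the vector $t$ are tangent to the sphere. On $S^2$, we denote the metric by $g$,
the gradient and the divergence by $\nabla$ and $\dv$, the symmetrized covariant derivative by
$e(v)$, and the trace-free part of $S$ by $S^\circ$. Then
\begin{equation}\label{E}
E_\lambda U=\Big(e(v)+wg,\ \tfrac12\big(\nabla w+(\lambda-1)v\big),\ \lambda w\Big).
\end{equation}
For $\sigma=(S,t,a)$, the second relation in (\ref{eig}) splits into the equations
\begin{equation}\label{equil}
\int_\Omega\big(S:e(\phi)-(\lambda+2)\,t\cdot\phi\big)\,d\omega=0,\qquad
\int_\Omega\big(t\cdot\nabla\psi+(\tr S-(\lambda+1)a)\,\psi\big)\,d\omega=0
\end{equation}
for all $\phi+\psi\omega\in\HH$.

\subsection{An integral identity}

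In this subsection, $\lambda=-\frac12+s+i\tau$ with real $s$ and $\tau$, where $|s|\le\frac12$
and $\lambda\ne0,-1$. We put
\[
\lambda'=-1-\bar\lambda,\qquad \zeta=(\lambda+1)(\lambda'+1),\qquad r=\re\mu=\tfrac14-s^2+\tau^2 .
\]
Note that $|\zeta|=|\mu|\ge r>0$. For real $\kappa$ we introduce the Hermitian form
\[
H_\kappa(y,z)=A_\kappa|y|^2+2\re(Bz\bar y)+r|z|^2
\]
with the coefficients
\[
A_\kappa=(\kappa+\nu^2)(r+2)+1-3\nu,\qquad
B=\tfrac12+i\tau-\nu\big(\tfrac34+s^2+\tau^2+i\tau\big).
\]
Two values of $\kappa$ will be used:
\[
\kappa_N=1-\nu^2,\qquad \kappa_M=\tfrac12(1+\nu)(1-2\nu).
\]

\begin{Le}\label{lid}
Let $U$ and $\sigma=(S,t,a)$ satisfy {\em(\ref{eig})}. Define $M$, $y$ and $z$ by
\[
S=(\lambda+2)M,\qquad y=\tr M,\qquad a=y+(\lambda'+1)z .
\]
Then
\begin{equation}\label{equil2}
\int_\Omega\big(M:e(\phi)-t\cdot\phi\big)\,d\omega=0,\qquad
\int_\Omega\big(t\cdot\nabla\psi+(y-\zeta z)\,\psi\big)\,d\omega=0
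\end{equation}
for all $\phi+\psi\omega\in\HH$, and
\begin{equation}\label{id}
(1+\nu)\big((r+2)\|M^\circ\|^2+2\|t\|^2\big)+\int_\Omega H_{\kappa_M}(y,z)\,d\omega=0 .
\end{equation}
\end{Le}

\pf The equations (\ref{equil2}) are the same as (\ref{equil}). They do not change if $\lambda$
and $\lambda'$ are interchanged. Hence the tensor
\[
\sigma'=(S',t,a'),\qquad S'=(\lambda'+2)M,\qquad a'=y+(\lambda+1)z,
\]
satisfies (\ref{equil}) with $\lambda'$ in place of $\lambda$. Since $-1-\lambda'=\bar\lambda$,
the test function $\bar U$ gives $\int_\Omega\sigma':\C\bar\sigma\,d\omega=0$. With $N=\tr S$ and
$N'=\tr S'$, we have
\begin{equation}\label{prod}
\sigma':\C\bar\sigma=(1+\nu)\big(\bar m|M^\circ|^2+2|t|^2\big)
+\Big[\tfrac{1-\nu}2N'\bar N+a'\bar a-\nu(N'\bar a+a'\bar N)\Big].
\end{equation}
Here $\re N'\bar N=(r+2)|y|^2$ and
\begin{eqnarray*}
\re a'\bar a&=&|y|^2+\re\big((1+2i\tau)z\bar y\big)+r|z|^2,\\
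\re(N'\bar a+a'\bar N)&=&3|y|^2+2\re\big((\tfrac34+s^2+\tau^2+i\tau)z\bar y\big).
\end{eqnarray*}
Since $\kappa_M+\nu^2=(1-\nu)/2$, the real part of the square bracket is $H_{\kappa_M}(y,z)$.\eop

For $\kappa>0$ let $s(\kappa)$ be the unique root in $(0,\frac12]$ of the equation
\begin{equation}\label{root}
\kappa\big(\tfrac14-s^2\big)\big(\tfrac94-s^2\big)=(1-2\nu)^2s^2 .
\end{equation}
Explicitly, $2s(\kappa)=\sqrt{4+(1-2\nu)^2/\kappa}-\sqrt{1+(1-2\nu)^2/\kappa}$. Thus
$s(\kappa_N)=s_N$ and, for $\nu<1/2$, $s(\kappa_M)=s_M$.

\begin{Le}\label{lH}
Let $\kappa>0$, $|s|\le s(\kappa)$ and $2\nu^2s^2\le\kappa$. Then the form $H_\kappa$ is
nonnegative. It is positive definite if $|s|<s(\kappa)$. If $\nu\le0$ or $\nu^2\le2\kappa$, then
the condition $2\nu^2s^2\le\kappa$ follows from $|s|\le s(\kappa)$.
\end{Le}

\pf The determinant of $H_\kappa$ is
\[
rA_\kappa-|B|^2=\kappa\,r(r+2)-s^2\big((1-2\nu)^2+4\nu^2\tau^2\big).
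\]
Indeed, for $\kappa=0$ the coefficients of $1,\nu,\nu^2$ on the left are $-s^2$, $4s^2$ and
$-4s^2(1+\tau^2)$. Since $r(r+2)\ge(\frac14-s^2)(\frac94-s^2)+2\tau^2$, the first two assertions
follow. If $\nu\le0$, then $4\nu^2s^2\le(1-2\nu)^2s^2\le\frac9{16}\kappa$. If $\nu^2\le2\kappa$,
it suffices to use $s^2\le\frac14$.\eop

\section{Strips free of eigenvalues}

\subsection{The mixed problem for the Lam\'e system}

\begin{Th}\label{tM}
Let $\nu<1/2$, and let the conditions {\em(i)--(iv)} be distributed arbitrarily over the faces of
$\K$. Then there is no eigenvalue $\lambda$ such that $s=\re\lambda+1/2$ satisfies $|s|<s_M$ and
$2\nu^2s^2\le\kappa_M$. If $\nu\le\nu_0$, then the whole strip $|\re\lambda+1/2|<s_M$ is free of
eigenvalues.
\end{Th}

\pf By Lemma \ref{lH}, the form $H_{\kappa_M}$ is positive definite. Hence (\ref{id}) yields
$\sigma=0$. For $\nu\ge0$, the inequality $\nu^2\le2\kappa_M$ is equivalent to $\nu\le\nu_0$.\eop

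\subsection{The Neumann problem}

If all faces are free, then the first term in (\ref{id}) can be estimated from below in terms of
$y$ and $z$. This allows us to replace $\kappa_M$ by $\kappa_N$.

\begin{Th}\label{tN}
Let $-1<\nu\le1/2$, and let the condition {\em(iv)} be given on all faces of $\K$. Then the strip
$|\re\lambda+1/2|\le s_N$ contains no eigenvalues other than $0$ and $-1$. These two numbers
belong to the strip only if $\nu=1/2$.
\end{Th}

\pf Let $\lambda\ne0,-1$ lie in the strip, and let $(U,\sigma)$ satisfy (\ref{eig}). We extend the
functions $M,t,y,z$ of Lemma \ref{lid} by zero to $S^2$. Then (\ref{equil2}) holds for all smooth
$\phi$ and $\psi$ on $S^2$. Let $Y$ run through an orthonormal basis of real spherical harmonics,
$-\dv\nabla Y=\Lambda Y$, $\Lambda\in\{0,2,6,12,\ldots\}$, and let $y_Y,z_Y$ be the Fourier
coefficients of $y,z$. Taking $\psi=Y$ and $\phi=\nabla Y$, we obtain
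\begin{equation}\label{coef}
\int_{S^2}t\cdot\nabla Y\,d\omega=\zeta z_Y-y_Y,\qquad
\int_{S^2}M^\circ:e(\nabla Y)^\circ\,d\omega=\zeta z_Y+\tfrac12(\Lambda-2)\,y_Y .
\end{equation}
The fields $\nabla Y$ are mutually orthogonal and have the squared norms $\Lambda$. By Bochner's
formula, the tensors $e(\nabla Y)^\circ$ are mutually orthogonal and have the squared norms
$\Lambda(\Lambda-2)/2$. Consequently, (\ref{id}), Bessel's inequality and Parseval's equality imply
\begin{equation}\label{sum}
\sum_Y Q_\Lambda(y_Y,z_Y)\le0,
\end{equation}
where
\[
Q_\Lambda(y,z)=H_{\kappa_M}(y,z)+\frac{2(1+\nu)}\Lambda\,|\zeta z-y|^2
+\frac{2(1+\nu)(r+2)}{\Lambda(\Lambda-2)}\,\Big|\zeta z+\frac{\Lambda-2}2\,y\Big|^2 .
\]
The last term is omitted for $\Lambda=2$, and the last two terms are omitted for $\Lambda=0$.
We show that each term of (\ref{sum}) is positive unless $y_Y=z_Y=0$. The index $Y$ is dropped in
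the following three steps.

1) Let $\Lambda=0$. Then $y=\zeta z$ by (\ref{coef}). For this pair $(y,z)$, the quantities in the
square bracket of (\ref{prod}) satisfy $N=(\lambda+1)a$, $N'=-\bar\lambda a'$ and
$a'\bar a=\mu\bar m|z|^2$. Therefore,
\[
Q_0=\tfrac{1-\nu}2\,\re(\mu\bar m^2)\,|z|^2
=\tfrac{1-\nu}2\,\big((|\mu|^2+4)\,r+4|\mu|^2\big)\,|z|^2 .
\]

2) Let $\Lambda=2$. Then $e(\nabla Y)^\circ=0$, and (\ref{coef}) gives $z=0$. Hence
$Q_2=(1-\nu)(3+r/2)\,|y|^2$.

3) Let $\Lambda\ge6$. We put $A=A_{\kappa_N}=3-3\nu+r$, $k=(1+\nu)/\Lambda$ and
$d=2+2(r+2)/(\Lambda-2)$. Since $H_{\kappa_N}-H_{\kappa_M}=\frac12(1+\nu)(r+2)|y|^2$, we have
\[
Q_\Lambda=H_{\kappa_N}(y,z)+k\,\big(d\,|\zeta z|^2+2r\re(\zeta z\bar y)-r|y|^2\big).
\]
The coefficient of $|z|^2$ is positive, and the determinant of this form is
\[
(rA-|B|^2)+k\,\Big\{\big(dA-kr(d+r)\big)\,|\zeta|^2-r^2-2r\re(B\bar\zeta)\Big\}.
\]
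Lemma \ref{lH} applies to $\kappa_N$, because $\nu^2\le2\kappa_N$ for $0\le\nu\le1/2$. Thus
$rA\ge|B|^2$ and, in particular, $2|B|\le A+r$. Furthermore,
\[
dA-kr(d+r)=2A+\frac{r+2}{\Lambda-2}\,\big(2A-(1+\nu)r\big)\ge2A .
\]
Since $r\le|\zeta|$, the expression in braces is at least
$(A-r-1)|\zeta|^2=(2-3\nu)|\zeta|^2>0$. Hence $Q_\Lambda$ is positive definite.

It follows that the functions $y$ and $z$ vanish. Now (\ref{id}) yields $M^\circ=0$ and $t=0$.
Thus $\sigma=0$, and $\lambda$ is not an eigenvalue.\eop

The proof does not use that the faces are plane. The theorem holds for every Lipschitz domain
$\Omega\subset S^2$.

\subsection{The Stokes system}

The next lemma describes the eigenvalue $0$. It also shows that the eigenvalues which will be
found in Section 4 for $\nu=1/2$ are nonreal and need a free face. The test function is that of
\cite{kms}, and for the conditions (i)--(iii) the result is essentially due to Kozlov, Maz'ya and
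Rossmann \cite{kmr98}.

\begin{Le}\label{lS}
Let $\nu=1/2$, and let the boundary conditions be arbitrary.

{\em1)} Let $-1\le\re\lambda\le0$ and $\lambda\ne0,-1$. If $\lambda$ is real, or
$\re\lambda=-1/2$, or the condition {\em(iv)} does not occur, then $\lambda$ is not an eigenvalue.

{\em2)} If $(U,\sigma)$ is an eigenvector for $\lambda=0$, then $U$ is constant and $\sigma=0$.
There are no generalized eigenvectors.
\end{Le}

\pf Let $U=v+w\omega$ satisfy (\ref{eig}). Since $\tr E_\lambda U=0$, the function $d=\dv v$ is
equal to $-(\lambda+2)w$. Hence $\Phi=\bar v-(1-\lambda)^{-1}\bar d\,\omega$ belongs to $\HH$, and
$\tr E_{-1-\lambda}\Phi=0$. Thus $\int_\Omega E_\lambda U:E_{-1-\lambda}\Phi\,d\omega=0$. By
(\ref{E}), this means that
\begin{equation}\label{stokes}
2m\,\|e(v)^\circ\|^2+\int_\Omega(\nabla d+mv)\cdot(\nabla\bar d+m\bar v)\,d\omega+3\mu\,\|d\|^2=0 .
\end{equation}

1) If $\lambda$ is real or $\re\lambda=-1/2$, then $\mu>0$, and (\ref{stokes}) gives $U=0$.
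Otherwise $\im m\ne0$. If (iv) does not occur, then $d\,\bar v\cdot n=0$ on $\partial\Omega$, and
$\int_\Omega\nabla d\cdot\bar v\,d\omega=-\|d\|^2$. The imaginary part of (\ref{stokes}) yields
$2\|e(v)^\circ\|^2+\|d\|^2+2\re m\,\|v\|^2=0$, so that again $U=0$.

2) For $\lambda=0$, (\ref{stokes}) implies $E_0U=0$. Hence $U$ is constant, $\sigma=aI$ and
$\nabla(\rho^{-1}a)=0$, i.e., $\sigma=0$. A generalized eigenvector would give a solution
$U\log\rho+U_1(\omega)$ with a stress $\rho^{-1}\sigma_1(\omega)$. Then $\sigma_1$ satisfies the
second relation in (\ref{eig}), and $\omega\cdot(\C\sigma_1)\omega=w$. Since
$E_{-1}\Phi=(\bar wg,0,-2\bar w)=-2\bar w\,\C(\omega\otimes\omega)$, we obtain
\[
0=\int_\Omega\sigma_1:E_{-1}\Phi\,d\omega=-2\|w\|^2 .
\]
Thus $U\cdot\omega=0$ in $\Omega$, and therefore $U=0$.\eop

\section{Thin-walled cones}

In this and the next section, $\lambda$ lies in the strip $-1<\re\lambda<0$.

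\subsection{The cones and the limit problem}

A {\em skeleton} is a connected union of finitely many closed arcs $\gamma_j$ of great circles.
Each arc is shorter than $\pi$, and different arcs meet only at common end points. All end points
are called {\em nodes}. On $\gamma_j$ we use the arc length $\theta$ and the unit tangent vector
$e_\theta$. Every arc carries a positive function $h$, the {\em thickness}, such that $h''+h=0$.
This function is determined by its two end values. Some of the arcs may contain one closed subarc
without nodes, called the {\em slip part}.

To $\gamma_j$ we attach Cartesian coordinates $x=(x',x_3)$ in which $\gamma_j$ lies in the plane
$x_3=0$ and $h$ is the restriction of a linear function $h(x')=c_jx_1$, $c_j>0$. For small
$\delta>0$ we consider the plates
\[
\K_j^\delta=\{x:\ x'/|x'|\mbox{ is an interior point of }\gamma_j,\ \ |x_3|<\delta h(x')\}.
\]
For every node $O$ we choose Cartesian coordinates $\xi$ such that $O=(0,0,1)$, and we consider
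the pyramid $\K_O^\delta=\{\xi:\ |\xi_1|,|\xi_2|<R\delta\,\xi_3\}$. The constant $R$ is fixed and
sufficiently large. For small $\delta$, the plates are disjoint outside the pyramids, and the
union $\K^\delta$ of all plates and pyramids is a polyhedral cone. Its cross-section
$\Omega^\delta$ is a thin neighborhood of the skeleton. We prescribe the condition (iii) on the
faces $x_3=\pm\delta h(x')$ over the slip parts and the condition (iv) elsewhere.
In this section, $\HH$ and $\|\cdot\|$ refer to $\Omega^\delta$. The skeleton is fixed, and
all constants are independent of $\delta$.

Let $b_1=1+\nu\lambda$ and $b_2=1-\nu-\nu\lambda$. The {\em limit problem} is to find, on every
arc, Lipschitz functions $w$, $v$, $F=hN$, $G=ht$ and a bounded function $P$ such that
\begin{align}
w'&=(1-\lambda)v+2(1+\nu)t, & v'&=-b_1w+(1-\nu^2)N-\nu(1+\nu)P,\label{ode1}\\
F'&=h'P-(\lambda+2)G, & G'&=h\,\big(\mu w+b_2(N+P)\big).\label{ode2}
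\end{align}
Here $P=0$ outside the slip parts, while on the slip parts $P$ is determined by
\begin{equation}\label{ode3}
vh'/h=-b_1w+(1-\nu^2)P-\nu(1+\nu)N .
\end{equation}
A change of the orientation changes the signs of $v$, $t$ and $G$. Two conditions are imposed at
each node $O$.
\begin{itemize}
\item[(a)] There is a vector $U_O\in{\mathbb C}^3$ such that $w=U_O\cdot\omega$ and
$v=U_O\cdot e_\theta$ at $O$ for all adjacent arcs.
\item[(b)] If these arcs are oriented towards $O$, then the sum of their vectors
$Fe_\theta+G\omega$ at $O$ is zero.
\end{itemize}

Suppose that this problem has a nonzero solution. We put $a=\lambda w+\nu(N+P)$ and
\[
\sigma_j=a\,\omega\otimes\omega+t\,(\omega\otimes e_\theta+e_\theta\otimes\omega)
+N\,e_\theta\otimes e_\theta+P\,e_3\otimes e_3\quad\mbox{on }\gamma_j .
\]
By (\ref{ode1}), the components of $\C\sigma_j$ in the plane $x_3=0$ are $\lambda w$,
$\frac12(w'+(\lambda-1)v)$ and $v'+w$. They form the strain of the plane field
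$|x'|^\lambda(w\omega+ve_\theta)$. By (\ref{ode3}), $(\C\sigma_j)_{33}=w+vh'/h$ on the slip parts.
The last equation in (\ref{ode2}) reads $G'=h(N+P-(\lambda+1)a)$. Hence (\ref{ode2}) and (b) imply
\begin{equation}\label{weak}
\sum_j\int_{\gamma_j}h\,\Big(N(\phi'+\psi)+t\big(\psi'-(\lambda+2)\phi\big)-(\lambda+1)a\psi
+P\big(\psi+\phi h'/h\big)\Big)\,d\theta=0
\end{equation}
whenever $\psi,\phi\in W^{1,2}(\gamma_j)$ satisfy (a) in place of $w,v$.

The tensors $\C\sigma_j$ do not all vanish. Otherwise $w=v=t=0$ and $N=P=a$, and the equation for
$G'$ would give $a=0$. We extend $\sigma_j$ to $\K_j^\delta$ as a function of $x'$ which is
homogeneous of degree $\lambda-1$, and by zero to the rest of $\K^\delta$. The sum
$\sigma^\delta$ of these extensions satisfies
\begin{equation}\label{low}
\|\C\sigma^\delta\|\ge c\,\delta^{1/2},\qquad c>0 .
\end{equation}

\subsection{Auxiliary inequalities}

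Each plate or pyramid is the image of a fixed convex cone under the matrix
$D=\operatorname{diag}(1,1,\delta)$ or $D=\operatorname{diag}(\delta,\delta,1)$. The substitution
$\hat u(x)=Du(Dx)$ preserves the degree of homogeneity, and
\begin{equation}\label{scale}
\varepsilon(\hat u)(x)=D\,\varepsilon(u)(Dx)\,D,\qquad x\cdot\hat u(x)=Dx\cdot u(Dx).
\end{equation}
For $X=V+w\omega\in\HH$ we define
\[
[X]^2=\|e(V)\|^2+\|\nabla w-V\|^2+\|w\|^2 .
\]
By (\ref{E}), the norm $[X]$ is equivalent to $\|E_\lambda((1-\lambda)^{-1}V+w\omega)\|$, with
constants depending only on $\lambda$. By (\ref{korn}), the space $\HH$ is complete in this norm.

\begin{Le}\label{lcomp}
For every $\eta>0$, the inequality $\|w\|\le\eta\,[X]$ holds on a closed subspace of $\HH$ whose
codimension is bounded independently of $\delta$.
\end{Le}

\pf Let $u=\rho^{-1/2}(\frac23V+w\omega)$, so that $x\cdot u=\rho^{1/2}w$. We apply (\ref{scale})
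to one plate or pyramid. Let $\Pi$ be the part of the fixed cone where $1<|x'|<2$ or $1<\xi_3<2$,
respectively. By Korn's inequality for homogeneous fields,
$\|x\cdot\hat u\|_{W^{1,2}(\Pi)}\le c\,\|\varepsilon(\hat u)\|_{L_2(\Pi)}$. If $x\cdot\hat u$ is
orthogonal to sufficiently many Neumann eigenfunctions of the Laplacian in $\Pi$, it follows that
$\|x\cdot\hat u\|_{L_2(\Pi)}\le\eta\,\|\varepsilon(\hat u)\|_{L_2(\Pi)}$. Since $|D|\le1$, the same
inequality holds for $u$ on $D\Pi$. By homogeneity, these norms on $D\Pi$ are uniformly equivalent
to the norms on the corresponding part of $\Omega^\delta$. Summation over the plates and pyramids
gives $\|w\|\le c\,\eta\,[X]$.\eop

The next lemma is needed only for the Stokes system.

\begin{Le}\label{ldiv}
There is a real linear operator ${\cal R}$ which maps every $f\in L_2(\Omega^\delta)$ to a
tangent field ${\cal R}f\in\HH$ such that $\dv{\cal R}f=f$ and
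$\|{\cal R}f\|_{W^{1,2}(\Omega^\delta)^3}\le c\,\|f\|$.
\end{Le}

\pf Near $\gamma_j$ we use the coordinates $\theta$ and $y=x_3/h(x')$ on the sphere. They do not
depend on $\delta$, and the plate is given by $|y|<\delta$. Let $J\,d\theta\,dy$ be the area
element. If $\gamma_j$ has a slip part, we choose $q(\theta)$ such that
\[
q'=\frac1{2\delta}\int_{-\delta}^\delta fJ\,dy\ \mbox{ on the slip part},\qquad
\|q\|_{W^{1,2}(\gamma_j)}\le c\,\delta^{-1/2}\|f\|,
\]
and $q=0$ in a fixed neighborhood of the nodes. The field $V=qJ^{-1}\partial_\theta$ is tangent to
the sides $y=\pm\delta$, its norm in $W^{1,2}$ is at most $c\|f\|$, and $\dv V=q'/J$. After
subtracting $\dv V$, we may assume that $\int fJ\,dy=0$ for all $\theta$ in the slip parts.

We cover $\Omega^\delta$ by the following cells: the cross-sections of the pyramids, and the
rectangles obtained by cutting the plates along lines $\theta=const$ at distances of order
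$\delta$. This can be done so that each cell either lies over a slip part or has an arc of length
at least $\delta$ on the free boundary. We split $f$ into functions with disjoint supports, one in
each cell. In a cell of the first kind, the mean value of this function is zero. Bogovski\u{\i}'s
theorem \cite[Th.III.3.1]{Galdi} gives a solution of the divergence equation vanishing on the
boundary of the cell. In a cell of the second kind, we first remove the mean value by means of a
field whose trace is supported in the free arc. The constants are uniform, since the estimate for
the gradient is invariant under dilations and the cells are rectangles with bounded ratio of the
sides. It remains to extend these fields by zero and to add them.\eop

\subsection{Approximate eigenvectors}

In the next two lemmas, the limit problem has a nonzero solution for the given $\lambda$, and
$\sigma^\delta$ is the tensor constructed from it.

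\begin{Le}\label{lkin}
For every $\eta>0$ and all sufficiently small $\delta$, there is a field $U\in\HH$ such that
$\|E_\lambda U-\C\sigma^\delta\|\le\eta\,\delta^{1/2}$.
\end{Le}

\pf On $\gamma_j$ we choose a smooth vector function $Z=(Z_1,Z_2,Z_3)$ which is equal to $U_O$
near each end point $O$. By (a), we can do this so that $(Z_1,Z_2)$ is arbitrarily close to
$w\omega+ve_\theta$ in $W^{1,2}(\gamma_j)$ and $Z_3=0$ on the slip part. Let $\chi(\theta)$ be a
cut-off function equal to one on the slip part and supported in a small neighborhood of it. On the
plate $\K_j^\delta$ we put
\[
u_i=|x|^\lambda Z_i(\theta)+x_3\,k_i(x')\ \ (i=1,2),\qquad
u_3=|x|^\lambda Z_3(\theta)+x_3\,\big((1-\chi)\,k_3(x')+\chi\,u_1/x_1\big).
\]
Here the $k_i$ are smooth, homogeneous of degree $\lambda-1$, and zero near the nodes. On
$\K_O^\delta$ we put $u=|x|^\lambda U_O$. For small $\delta$ these definitions agree. On the slip
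faces we have $x_1u_3=x_3u_1$, i.e., $u\cdot n=0$. Thus $U=u|_{\Omega^\delta}\in\HH$.

On $\gamma_j$, the components of $\varepsilon(u)$ in the plane $x_3=0$ are close to those of
$\C\sigma_j$ in $L_2$. On the slip part, $\varepsilon_{33}(u)=u_1/x_1$ is close to
$w+vh'/h=(\C\sigma_j)_{33}$. The component $\varepsilon_{33}$ elsewhere and the components
$\varepsilon_{13},\varepsilon_{23}$ can be adjusted by the choice of $\chi$ and $k_i$. Hence
$\varepsilon(u)-\C\sigma_j$ can be made arbitrarily small in $L_2(\gamma_j)$. The lemma follows,
since $u$ is smooth and independent of $\delta$, and the cross-sections of the pyramids have area
$O(\delta^2)$.\eop

\begin{Le}\label{lstat}
As $\delta\to0$, we have, uniformly in $\Phi\in\HH$,
\[
\Big|\int_{\Omega^\delta}\sigma^\delta:E_{-1-\lambda}\Phi\,d\omega\Big|
\le o(\delta^{1/2})\,\|E_{-1-\lambda}\Phi\| .
\]
\end{Le}

\pf Take a sequence $\delta\to0$ and fields $u=\rho^{-1-\lambda}\Phi$ with
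$\|E_{-1-\lambda}\Phi\|^2\le\delta$. It suffices to show that the integral is $o(\delta)$ along a
subsequence.

Let $\hat u$ and $\Pi$ correspond to the plate $\K_j^\delta$ as in (\ref{scale}) and in the proof
of Lemma \ref{lcomp}. Then $\varepsilon(\hat u)$ is bounded in $L_2(\Pi)$, and
$\varepsilon_{i3}(\hat u)\to0$ for $i=1,2,3$. By Korn's inequality, a subsequence of the $\hat u$
converges weakly in $W^{1,2}(\Pi)$. The first two components of the limit are affine in $x_3$. We
denote their value at $x_3=0$ by
\[
u^0(x')=|x'|^{-1-\lambda}(\psi\omega+\phi e_\theta),\qquad \psi,\phi\in W^{1,2}(\gamma_j).
\]
The function $\sigma_j:\varepsilon(u)$ is homogeneous of degree $-3$. Hence its integral over
$\Omega^\delta$ is $1/\log2$ times its integral over $D\Pi$. On the slip part, the condition
$u\cdot n=0$ gives
\[
\int_{-\delta h}^{\delta h}\partial_{x_3}u_3\,dx_3
=\frac{\delta h}{x_1}\,\big(u_1(x',\delta h)+u_1(x',-\delta h)\big).
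\]
The terms which are odd in $x_3$ cancel in the limit, and we obtain
\[
\frac1\delta\int_{\Omega^\delta}\sigma_j:\varepsilon(u)\,d\omega\ \to\
2\int_{\gamma_j}h\,\Big(\sum_{i,k=1}^2(\sigma_j)_{ik}\,\varepsilon_{ik}(u^0)+P\,u^0_1/x_1\Big)\,d\theta .
\]
The sum of these limits is twice the left-hand side of (\ref{weak}). It remains to verify that
$\psi,\phi$ satisfy (a).

Let $O$ be an end point of $\gamma_j$, and let $Z_j^\delta$ be the mean value of $u$ over the
segment $\{O+ye_3:\,|y|<\delta h(O)\}$. By the trace theorem and homogeneity, the projection of
$Z_j^\delta$ onto the plane of $\gamma_j$ tends to $u^0(O)$. The ball with center $O$ and radius
$R\delta/2$ lies in $\K_O^\delta$, and the $L_2$ norm of $\varepsilon(u)$ on this ball is at most
$c\delta$. The ball contains the trapezoids
\[
\{\varrho\,(O+ye_3):\ |\varrho-1|<\delta,\ |y|<\delta h(O)\}
\]
which correspond to the adjacent arcs. By Korn's inequality and the trace theorem in the ball,
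there is a rigid motion $u^*$ such that the mean value of $|u-u^*|$ over each trapezoid is at most
$c\,\delta^{1/2}$. With respect to $d\varrho\,dy$, the mean value of $u^*$ is $u^*(O)$, and that of
$u$ is $c_\delta Z_j^\delta$, where $c_\delta\to1$ does not depend on $j$. Consequently, the
vectors $Z_j^\delta$ differ by $o(1)$ from one vector independent of $j$. Condition (a) defines a
linear subspace in the finite-dimensional space of the end values. Therefore, it holds in the
limit.\eop

\subsection{Existence of eigenvalues}

The problem is not selfadjoint, so approximate eigenvectors alone do not give eigenvalues.
We also need the uniform compactness provided by Lemma \ref{lcomp}.

\begin{Th}\label{tthin}
Suppose that the limit problem has a nonzero solution for $\lambda=\lambda_0$, where
$-1<\re\lambda_0<0$. Then the pencil for the cone $\K^\delta$ has an eigenvalue $\lambda_\delta$
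such that $\lambda_\delta\to\lambda_0$ as $\delta\to0$.
\end{Th}

\pf If $\nu<1/2$, let $\X=\HH$ and $T_\lambda X=(1-\lambda)^{-1}V+w\omega$. If $\nu=1/2$, let
\[
\X=\{V+w\omega\in\HH:\ \dv V=0\},\qquad
T_\lambda X=(1-\lambda)^{-1}V-(\lambda+2)\,{\cal R}w+w\omega,
\]
and let $\C^{-1}$ denote multiplication by $2/3$. In the second case, $T_\lambda$ maps $\X$ onto
the set of all $U\in\HH$ with $\tr E_\lambda U=0$. In both cases we provide $\X$ with the norm
$[\,\cdot\,]$. By (\ref{E}) and Lemma \ref{ldiv},
\begin{equation}\label{main}
\Big\|E_\lambda T_\lambda X-\Big(\frac{e(V)}{1-\lambda}\,,\ \frac{\nabla w-V}2\,,\ 0\Big)\Big\|
\le c\,\|w\| .
\end{equation}
Since the last component of $E_\lambda T_\lambda X$ is $\lambda w$, the norms
$\|E_\lambda T_\lambda X\|$ and $[X]$ are uniformly equivalent. We define the operator
${\cal B}(\lambda)$ in $\X$ by
\[
\big({\cal B}(\lambda)X,Y\big)=\int_{\Omega^\delta}\C^{-1}E_\lambda T_\lambda X:
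E_{-1-\lambda}T_{-1-\lambda}\bar Y\,d\omega .
\]
If ${\cal B}(\lambda)$ has a nontrivial kernel, then $\lambda$ is an eigenvalue of $\A$. For
$\nu=1/2$ the pressure exists because the operator $\tr E_{-1-\lambda}:\HH\to L_2(\Omega^\delta)$
is surjective, by Lemma \ref{ldiv}.

Let ${\cal O}$ be a bounded domain which contains $-1/2$ and $\lambda_0$ and whose closure lies in
the strip $-1<\re\lambda<0$. On ${\cal O}$ the function ${\cal B}$ is holomorphic and bounded
uniformly in $\delta$. It has the following three properties.

1) The operator ${\cal B}(-1/2)$ is positive definite, uniformly in $\delta$.

2) The infimum of $[{\cal B}(\lambda_0)X]/[X]$ tends to zero with $\delta$. Indeed, let $U$ be
the field of Lemma \ref{lkin}. If $\nu=1/2$, we replace it by $U-{\cal R}\tr E_{\lambda_0}U$.
Since then $\tr\C\sigma^\delta=0$, this only replaces $\eta$ by $c\eta$. Now $U=T_{\lambda_0}X$
with $X\in\X$. For small $\eta$ we have $[X]\ge c\,\delta^{1/2}$ by (\ref{low}), while
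$[{\cal B}(\lambda_0)X]\le(c\eta+o(1))\,\delta^{1/2}$ by Lemma \ref{lstat}.

3) Since $\re(1/m)$ has a positive lower bound on ${\cal O}$, it follows from (\ref{main}) that
\[
\re\big({\cal B}(\lambda)X,X\big)\ge c_1[X]^2-c_2\,\|w\|\,[X],\qquad c_1>0 .
\]
By Lemma \ref{lcomp}, there is an orthogonal decomposition $\X=\X_0\oplus\X_1$ such that
$\dim\X_0$ is bounded and the block ${\cal B}_{11}(\lambda)$ has a uniformly bounded inverse.

The matrix ${\cal B}_{00}-{\cal B}_{01}{\cal B}_{11}^{-1}{\cal B}_{10}$ has bounded size and is
uniformly bounded and holomorphic in ${\cal O}$. Let $d_\delta(\lambda)$ be its determinant.
At a zero of $d_\delta$, the operator ${\cal B}$ has a nontrivial kernel. A positive lower bound
for $|d_\delta(\lambda)|$ is equivalent to an upper bound for the norm of
${\cal B}(\lambda)^{-1}$. Thus $|d_\delta(-1/2)|\ge c>0$ by 1), and $d_\delta(\lambda_0)\to0$ by
2). By Montel's theorem, every sequence $\delta\to0$ has a subsequence along which $d_\delta$
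converges locally uniformly. The limit vanishes at $\lambda_0$ but not at $-1/2$. Hurwitz's
theorem completes the proof.\eop

\section{Cones with strong singularities}

By Theorem \ref{tthin}, it is enough to find suitable skeletons. They will depend on a small
parameter $L$. All limits and estimates in this section are locally uniform in $\lambda$, and all
coefficients are holomorphic in $\lambda$.

\subsection{Heavy ends}

By a {\em heavy end} we mean an arc of length $L^4$ with the thickness $L^{-5}$ at both end points,
which prolongs another arc and is attached to nothing else. At its outer end we have $F=G=0$. We
pass to the variable $x=\theta/L^4$ and the unknowns
$(\hat w,\hat v,\hat F,G)=(w/L,\,L^3v,\,F/L^4,\,G)$. As $L\to0$, the system (\ref{ode1}),
(\ref{ode2}) tends to
\[
\hat w_x=(1-\lambda)\hat v,\qquad \hat v_x=0,\qquad \hat F_x=-(\lambda+2)G,\qquad G_x=\mu\hat w .
\]
Since $\mu\ne0$, the solutions with $\hat F=G=0$ at the outer end are parametrized by the values
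of $\hat v$ and $G$ at the inner end. Consequently, the heavy end is equivalent to two boundary
conditions of the form
\begin{equation}\label{heavy}
w=O(L)\,G+O(L^4)\,v,\qquad F=O(L^4)\,G+O(L^7)\,v
\end{equation}
for the adjacent arc.

\subsection{A ring with ribs}

\begin{Th}\label{tring}
{\em1)} If $\nu<1/2$, then $-1/2+s_N$ is a limit of eigenvalues of Neumann problems in polyhedral
cones.

{\em2)} If $\nu<1/2$, then $-1/2+s_M$ is a limit of eigenvalues of problems with the conditions
{\em(iii)} and {\em(iv)} in polyhedral cones.

{\em3)} If $\nu=1/2$, then every point of the line $\re\lambda=-1/2$ is a limit of eigenvalues of
problems with the conditions {\em(iii)} and {\em(iv)} in polyhedral cones.
\end{Th}

\pf Let $\beta>0$ be fixed, and let $k$ be a large integer. We take a regular spherical $k$-gon
around the north pole with vertices at the latitude $\beta\pi/k$. Let $2L$ be the length of its
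sides and $\pi-2\vartheta$ its interior angle. Then
\[
\sin L=\cos\frac{\beta\pi}k\,\sin\frac\pi k\,,\qquad
\tan\vartheta=\sin\frac{\beta\pi}k\,\tan\frac\pi k\,,
\]
so that $L\to0$ and $L^{-2}\sin\vartheta\to\beta$ as $k\to\infty$. At every vertex we attach a
{\em rib}. This is an arc of the meridian, directed southwards, which has the length $L$ and the
thickness $L$ at both end points. Each rib is prolonged by a heavy end.

On a side of the polygon, let $x\in[-1,1]$ be the arc length from the midpoint divided by $L$. We
use two kinds of sides.
\begin{itemize}
\item[(N)] The side is a single arc without a slip part, and $H(x)=1$.
\item[(M)] The side is divided into three arcs by the points $x=\pm\eta$, where $\eta>0$ is small.
The slip parts are given by $2\eta\le|x|\le1-\eta$, and $H(x)=\max(|x|,\eta)$.
\end{itemize}
In both cases we put $h=H$ at the nodes. Then $h\to H$ and $h_x\to H_x$ on each arc as
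$k\to\infty$.

We look for solutions of the limit problem which have all the symmetries of the polygon. Then it
is enough to consider one half side $0\le x\le1$, with $v=G=0$ at $x=0$, and one rib. We mark the
functions on the rib by the index $1$. At the vertex, the conditions (a) and (b) become
\begin{equation}\label{node}
w=w_1,\qquad v=v_1\sin\vartheta,\qquad F_1=2F\sin\vartheta,\qquad G_1=2G .
\end{equation}

{\em The rib.} We use the variable $x=\theta/L\in[0,1]$ and the unknowns $w_1$, $\hat v_1=Lv_1$,
$\hat F_1=F_1/L^2$, $\hat G_1=G_1/L$. Then (\ref{ode1}), (\ref{ode2}) tend to
\[
(w_1)_x=(1-\lambda)\hat v_1,\qquad(\hat v_1)_x=0,\qquad
(\hat F_1)_x=-(\lambda+2)\hat G_1,\qquad(\hat G_1)_x=0,
\]
and (\ref{heavy}) tends to $w_1=\hat F_1=0$ at $x=1$. Hence, in the limit,
\begin{equation}\label{rib}
w_1=-(1-\lambda)\,\hat v_1,\qquad\hat F_1=(\lambda+2)\,\hat G_1\quad\mbox{at the vertex.}
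\end{equation}

{\em The half side.} We use the unknowns $w$, $\hat v=v/L$, $F$, $\hat G=G/L$. In the limit, $w$
is constant, $F=HN$, and
\[
\hat v_x=-b_1w+(1-\nu^2)N-\nu(1+\nu)P,\qquad F_x=H_xP,\qquad
\hat G_x=H\,\big(\mu w+b_2(N+P)\big).
\]
On the slip part, (\ref{ode3}) holds with the left-hand side $\hat v/x$. In the case (N) we have
$P=0$, and therefore
\begin{equation}\label{side}
\hat v=C_1F-b_1w,\qquad\hat G=b_2F+C_2\,\mu w\quad\mbox{at }x=1,
\end{equation}
where $C_1=1-\nu^2$ and $C_2=1$.

In the case (M), let $C_1=(1+\nu)(1-2\nu)$. The general solution on the slip part is
\[
N=N_0+N_1\frac{4\eta^2}{x^2}\,,\qquad P=N_0-N_1\frac{4\eta^2}{x^2}\,,\qquad
\frac{\hat v}x=C_1N_0-b_1w-(1+\nu)N_1\frac{4\eta^2}{x^2}
\]
with constants $N_0,N_1$. On $[0,2\eta]$ the function $F$ is constant. This gives
$\hat v/x=c_0N-b_1w$ at $x=2\eta$, where $c_0=(1-\nu^2)(1+\log2)$. Consequently,
\[
N_1=\frac{C_1-c_0}{1+\nu+c_0}\,N_0,
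\]
and the solutions are parametrized by $w$ and $N_0$. As $\eta\to0$, the functions $N$ and $P$
remain bounded and tend to $N_0$ in $(0,1)$, and $F(1)\to N_0$. In this second limit we obtain
again (\ref{side}), now with $C_2=1/2$. Thus the product $\kappa=C_1C_2$ is equal to $\kappa_N$ in
the case (N) and to $\kappa_M$ in the case (M).

{\em The determinant.} The solutions on the half side and on the rib depend on two parameters
each, and (\ref{node}) is a linear system of four equations for these parameters. By (\ref{rib})
and (\ref{side}), this system, written in the scaled unknowns, tends to a system equivalent to
\[
\beta w+(1-\lambda)(C_1F-b_1w)=0,\qquad\beta F-(\lambda+2)(b_2F+C_2\,\mu w)=0 .
\]
With $\xi=\lambda+1/2$, the determinant of the last system is
\[
\Delta(\xi)=\Big(\beta-\frac32+\frac{3\nu}4+\nu\xi^2\Big)^2-(1-2\nu)^2\xi^2
+\kappa\,\Big(\frac14-\xi^2\Big)\Big(\frac94-\xi^2\Big).
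\]
This polynomial has the leading coefficient $\nu^2+\kappa>0$. Let $\xi_0$ be one of its zeros,
$|\re\xi_0|<1/2$. We apply Hurwitz's theorem, in the case (M) first with respect to $\eta$ and then
with respect to $k$. It gives skeletons for which the limit problem of Section 3.1 has a nonzero
solution at a point arbitrarily close to $-1/2+\xi_0$. By Theorem \ref{tthin}, $-1/2+\xi_0$ is a
limit of eigenvalues for polyhedral cones.

Finally, we take $\xi_0=s_N$, $\xi_0=s_M$ and $\xi_0=i\tau$, $\tau\in{\mathbb R}$, for the three
assertions, and
\[
\beta=\tfrac32-\tfrac34\nu-\nu\xi_0^2>0 .
\]
In the first two cases, $\Delta(\xi_0)=0$ by (\ref{root}). In the third case this holds because
$\kappa_M=1-2\nu=0$.\eop

\subsection{A cone with simply connected cross-section}

\begin{Th}\label{tsimply}
For every $\nu<1/2$ there is a polyhedral cone with simply connected cross-section for which the
Neumann problem has an eigenvalue in the strip $-1/2<\re\lambda<0$.
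\end{Th}

\pf Let $j=(3/2-\nu)^{1/2}>1$. We take an arc of length $\pi/j$, divide it into arcs shorter than
$L$, put $h=1$ at the nodes, and prolong it in both directions by heavy ends. As $L\to0$, the limit
problem tends to the system (\ref{ode1}), (\ref{ode2}) with $h=1$, $P=0$ and the conditions
$w=F=0$ at $\theta=0$ and $\theta=\pi/j$. Elimination of $v$ and $G$ gives
\[
\binom wF''={\cal M}\binom wF,\qquad
{\cal M}=\begin{pmatrix}1-\lambda&2(1+\nu)\\0&-\lambda-2\end{pmatrix}
\begin{pmatrix}-b_1&1-\nu^2\\ \mu&b_2\end{pmatrix}.
\]
Here $\tr{\cal M}=2\mu-3+2\nu$ and $\det{\cal M}=(\mu+2)(\mu+1-\nu)$. Expansion in a sine series
shows that a nonzero solution exists if and only if $\det({\cal M}+l^2j^2I)=0$ for an integer
$l\ge1$. These values of $\lambda$ form a countable set, so the characteristic determinant of the
boundary value problem is not identically zero. For $l=1$ we get the equation
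\[
\mu^2+3(2-\nu)\,\mu=(1/2-\nu)^2 .
\]
It has a root $\mu\in(0,1/4)$, which corresponds to some $\lambda\in(-1/2,0)$. It remains to apply
Hurwitz's theorem and Theorem \ref{tthin}.\eop

\section{The problem in a bounded domain}

Let $\G$ be a bounded polyhedron, i.e., a bounded domain which coincides with a translate of a
polyhedral cone near each boundary point. Let ${\cal V}$ be the space of all $u\in W^{1,2}(\G)^3$
satisfying the conditions on $u$ in (i)--(iii), and let $f\in L_2(\G)^3$. A {\em weak solution} is
a pair $u\in{\cal V}$, $\sigma\in L_2(\G)^{3\times3}$ such that $\varepsilon(u)=\C\sigma$ and
\[
\int_\G\sigma:\varepsilon(v)\,dx=\int_\G f\cdot v\,dx\quad\mbox{for all }v\in{\cal V}.
\]

\subsection{Regularity of weak solutions}

For the $k$th edge, let $\theta_k\in(0,2\pi)$ be the angle, and let $\mu_k$ be the smallest
positive real part of an exponent of the model problem in the dihedron. We use the following result
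of Maz'ya and Rossmann. For $\nu=1/2$ it is \cite[Th.5.2]{mr07} with $\beta=\delta=0$. For
$\nu<1/2$ see \cite{mr03} and \cite[Ch.8]{book}.

\begin{Le}\label{lMR}
Let $\nu=1/2$, or let only the conditions {\em(i)} and {\em(iv)} occur. Suppose that $2<q\le4$,
that $1-2/q<\mu_k$ for all $k$, and that the pencils at the vertices have no eigenvalues in the
strip $-1/2\le\re\lambda\le1-3/q$. Then every weak solution satisfies $u\in W^{1,q}(\G)^3$ and
$\sigma\in L_q(\G)^{3\times3}$.
\end{Le}

It is known that $\mu_k>1/2$ if both adjacent faces carry the condition (i), or both carry (iv)
(see \cite{kmr,book}).

\begin{Th}\label{treg}
Let $(u,\sigma)$ be a weak solution of the Neumann problem in an arbitrary polyhedron $\G$. Then
$u\in W^{1,q}(\G)^3$ and $\sigma\in L_q(\G)^{3\times3}$ for some $q>q_N$ depending only on $\G$
and $\nu$. In particular, $u$ is H\"older continuous on $\overline\G$ if $\nu=1/2$.
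\end{Th}

\pf We have $1-3/q_N=-1/2+s_N$. Let $q>q_N$ be sufficiently close to $q_N$. If $\nu<1/2$, then the
assertion follows from Theorem \ref{tN} and Lemma \ref{lMR}.

If $\nu=1/2$, then $q_N=3$, and $0$ is the only eigenvalue in the strip
$-1/2\le\re\lambda\le1-3/q$. By \cite[Th.5.2]{mr07} with the weights $\rho^{3/2-3/q}$ at the
vertices, the assertion holds outside every neighborhood of the vertices. We multiply the solution
by a cut-off function equal to one near a vertex and apply \cite[Th.4.2]{mr07}. It shows that,
near this vertex, $(u,p)$ is the sum of a pair from $W^{1,q}\times L_q$ and of the
power-logarithmic solutions corresponding to the eigenvalue $0$. By Lemma \ref{lS}, the latter
have constant velocity and zero pressure.\eop

\subsection{Unbounded solutions}

We show that every singularity found in Section 4 is produced by a smooth right-hand side.

\begin{Le}\label{lunb}
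Suppose that the pencil for a cone $\K$ has an eigenvalue $\lambda$ with $-1/2<\re\lambda<0$. Let
$\G=\K\cap(-1,1)^3$, with the condition {\em(iv)} on the new faces. Then for some
$f\in C_0^\infty(\G)^3$ there is a weak solution such that $u\notin L_q(\G)^3$ for all
$q>3/|\re\lambda|$.
\end{Le}

\pf Let $(U,\sigma)$ be an eigenvector. The pair $u_0=\rho^\lambda U$,
$\sigma_0=\rho^{\lambda-1}\sigma$ has finite energy in $\G$. The functional
$v\mapsto\int_\G\sigma_0:\varepsilon(v)\,dx$ on ${\cal V}$ vanishes on rigid motions and on all $v$
which are zero for $|x|>1/2$. By the Hahn-Banach theorem, it is the limit in ${\cal V}^*$ of
functions $f_k\in C_0^\infty(\G)^3$ supported in $|x|>1/2$. After a small correction, the $f_k$
are orthogonal to the rigid motions in ${\cal V}$. Then there are corresponding weak solutions
$(u_k,\sigma_k)$ which converge to $(u_0,\sigma_0)$ in $W^{1,2}\times L_2$ (for $\nu=1/2$ see
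\cite[Th.5.1]{mr07}).

By Kondrat'ev's theorem (see \cite{Kondratev,book} and \cite[Th.4.2]{mr07}), near the origin $u_k$
is a finite sum of power-logarithmic solutions, whose exponents have real parts at most
$\re\lambda$, plus a remainder $u_k'$ with $\rho^{-\re\lambda-3/2}u_k'\in L_2$. The coefficients
depend continuously on the solution. Hence the finite sum is nonzero for large $k$, and
$\rho^{-\re\lambda-3/2}u_k\notin L_2(\G)^3$. The same is true for the real or the imaginary part
of $u_k$. Now H\"older's inequality gives the result.\eop

\begin{Th}\label{tsharp}
{\em1)} Let $\nu<1/2$ and $q>q_N$. Then there are a polyhedron $\G$ and $f\in C_0^\infty(\G)^3$
such that the Neumann problem has a weak solution which is unbounded and does not belong to
$W^{1,q}(\G)^3$.

{\em2)} Let $\nu=1/2$ and $q>6$. Then there are a polyhedron $\G$ with slip and free faces and
$f\in C_0^\infty(\G)^3$ such that the mixed problem has a weak solution with $u\notin L_q(\G)^3$.
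\end{Th}

\pf We combine Lemma \ref{lunb} with Theorem \ref{tring}. In 1) we may assume that $q<3$. Then
$W^{1,q}(\G)\subset L_{3q/(3-q)}(\G)$ and $3q/(3-q)>3/(1/2-s_N)$. In 2), the eigenvalues given by
Theorem \ref{tring} do not lie on the line $\re\lambda=-1/2$, by Lemma \ref{lS}. By the symmetry
of the spectrum, they can be chosen to the right of it.\eop

\subsection{Examples}

{\em The Neumann problem.} The following assertions hold in every polyhedron.
\begin{itemize}
\item If $\nu=0$, then $s_N=(\sqrt5-\sqrt2)/2\approx0.411$, and the stresses belong to $L_{q_N}$
with $q_N\approx2.755$. If $\nu=0.3$, then $s_N\approx0.480$ and $q_N\approx2.940$.
These exponents are best possible.
\item For the Stokes system, $(u,p)\in W^{1,q}(\G)^3\times L_q(\G)$ with some $q>3$. This applies
in particular to two bricks laid crosswise.
\end{itemize}

{\em The Lam\'e system with clamped and free faces.} At an edge between a clamped and a free face,
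the exponents are the roots of the equations
\[
\cos(\lambda\theta_k)=0,\qquad(3-4\nu)\sin^2(\lambda\theta_k)+\lambda^2\sin^2\theta_k=4(1-\nu)^2 .
\]
Let $0<\re\lambda\le1/4$. Then the first equation has no root. The imaginary part of the second
equation shows that a root would be real. For real $\lambda$ we have
$\lambda|\sin\theta_k|<\cos(\lambda\theta_k)$, so the left-hand side is less than
$3-4\nu\le4(1-\nu)^2$. Hence $\mu_k>1/4$. Furthermore, the value $s=3/8$ satisfies both conditions
of Theorem \ref{tM} if $0.07\le\nu\le0.45$. Lemma \ref{lMR} gives the following result.
\begin{itemize}
\item Let $0.07\le\nu\le0.45$, and let each face of an arbitrary polyhedron carry the condition
(i) or (iv). Then every weak solution belongs to $W^{1,8/3}(\G)^3$.
\end{itemize}
The exponent $8/3$ cannot be increased, because the edge exponent $\pi/(2\theta_k)$ can be
arbitrarily close to $1/4$.

\begin{thebibliography}{99}
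\bibitem{Ciarlet} Ciarlet, P.G., {\em Mathematical elasticity, Vol. II: Theory of plates},
North-Holland, Amsterdam 1997.
\bibitem{Dauge} Dauge, M., {\em Elliptic boundary value problems on corner domains}, Lecture Notes
in Math. 1341, Springer, Berlin 1988.
\bibitem{Galdi} Galdi, G.P., {\em An introduction to the mathematical theory of the Navier-Stokes
equations}, 2nd ed., Springer, New York 2011.
\bibitem{Kondratev} Kondrat'ev, V.A., Boundary value problems for elliptic equations in domains
with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967) 209--292.
\bibitem{km88} Kozlov, V.A., Maz'ya, V.G., Spectral properties of the operator bundles generated
by elliptic boundary value problems in a cone, Funct. Anal. Appl. 22 (1988) 114--121.
\bibitem{km91} Kozlov, V.A., Maz'ya, V.G., On the spectrum of an operator pencil generated by the
Neumann problem in a cone, St. Petersburg Math. J. 3 (1992) 333--353.
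\bibitem{kmr98} Kozlov, V.A., Maz'ya, V.G., Rossmann, J., Conic singularities of solutions to
problems in hydrodynamics of a viscous fluid with a free surface, Math. Scand. 83 (1998) 103--141.
\bibitem{kmr} Kozlov, V.A., Maz'ya, V.G., Rossmann, J., {\em Spectral problems associated with
corner singularities of solutions to elliptic equations}, Amer. Math. Soc., Providence 2001.
\bibitem{kms} Kozlov, V.A., Maz'ya, V.G., Schwab, C., On singularities of solutions to the
Dirichlet problem of hydrodynamics near the vertex of a cone, J. Reine Angew. Math. 456 (1994)
65--97.
\bibitem{LeDret} Le Dret, H., {\em Probl\`emes variationnels dans les multi-domaines}, Masson,
Paris 1991.
\bibitem{MM} Mayboroda, S., Maz'ya, V.G., Boundedness of the gradient of a solution and Wiener
test of order one for the biharmonic equation, Invent. Math. 175 (2009) 287--334.
\bibitem{mp} Maz'ya, V.G., Plamenevski\u{\i}, B.A., On properties of solutions of
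three-dimensional problems of elasticity theory and hydrodynamics in domains with isolated
singular points, Amer. Math. Soc. Transl. (2) 123 (1984) 109--123.
\bibitem{mr03} Maz'ya, V.G., Rossmann, J., Weighted $L_p$ estimates of solutions to boundary value
problems for second order elliptic systems in polyhedral domains, Z. Angew. Math. Mech. 83 (2003)
435--467.
\bibitem{mr07} Maz'ya, V.G., Rossmann, J., $L_p$ estimates of solutions to mixed boundary value
problems for the Stokes system in polyhedral domains, Math. Nachr. 280 (2007) 751--793. Theorem
numbers refer to arXiv:math-ph/0412073.
\bibitem{mr09} Maz'ya, V.G., Rossmann, J., Mixed boundary value problems for the stationary
Navier-Stokes system in polyhedral domains, Arch. Ration. Mech. Anal. 194 (2009) 669--712;
arXiv:math-ph/0602054.
\bibitem{book} Maz'ya, V.G., Rossmann, J., {\em Elliptic equations in polyhedral domains},
Amer. Math. Soc., Providence 2010.
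\end{thebibliography}

\end{document}
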